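\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Herm}{\operatorname{Herm}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Exact Landau--Silin equations]{Exact Landau--Silin equations for a
normal Fermi liquid with levels of arbitrary width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kadanoff--Baym equations are shown to imply kinetic equations of the
Landau--Silin form exactly, with no expansion in the level width, the spin
splitting or the gradients. The main condition is the positivity of the
operator that generalizes $1-\partial\re\sigma/\partial\omega$, and it cannot
be dropped. For slowly varying disturbances the usual equations are recovered
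with an error that is uniform in the spin splitting.
\end{abstract}
\maketitle

\section{Introduction}

The kinetic equations of Landau \cite{Landau} and Silin \cite{Silin} describe
zero sound and spin waves in terms of quasiparticles with a sharp energy. At
nonzero temperature the one-particle levels have a width $\Gamma$, and the
microscopic Kadanoff--Baym (KB) equation \cite{KB} contains a second Poisson
bracket that has no counterpart in the phenomenological theory. It may be
neglected when $\Gamma\to0$. The extended quasiparticle approximation
\cite{KM,SL,MSL} treats it to first order in $\Gamma$. Arshad, Kondratyev and
Siddique \cite{AKS} found a spectral function for which it cancels in that
order, and Kondratyev and Siddique \cite{KS} extended the argument to a liquid
in a magnetic field. They obtain the Landau--Silin equations to first order in
the gradients, up to terms quadratic in $\Gamma$ and the spin splitting. The
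splitting is retained only when it exceeds $\Gamma$.

More is known for particles without spin structure. The transport equation of
Botermans and Malfliet \cite{BM}, developed in \cite{IKV,CJ,Leu1,Leu2}, allows
any width, but it is again of first order in the gradients. The ratio of the
distance from the energy shell to the width is constant along its
characteristics, and we take from these works the idea of using this ratio as a
label. Gradient corrections for matrix Green functions have been derived for
sharp quasiparticles \cite{SB,WT}. We know of no derivation that covers a finite
matrix width together with an arbitrary splitting, or that obtains the
Landau--Silin form at finite width without a gradient expansion.

We give such a derivation here. For each shell $\omega-e=\lambda\Gamma$ with a
positive renormalizing factor we construct a Hermitian quasiparticle energy and
a distribution that obey the exact kinetic equation (\ref{kin}). The shell
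$\lambda=0$ is the one considered in \cite{KB,KS}. The approximate spectral
function is replaced by the exact representation (\ref{arep}). The width and the
energy need not commute, and the magnetic field may be quantizing. In Section 3
we expand the quasiparticle energy to any order in the gradients, with a bound
on the remainder.

Several of our tools have precedents. For a stationary problem, the reduction of
an increasing operator function to a linear one is due to Virozub, Markus and
Matsaev \cite{VM,MM}. The conserved product (\ref{Q}) is used for Dirac equations
with potentials nonlocal in time \cite{FKO}, whose Cauchy problem was solved in
\cite{FMS} for small potentials. We replace smallness by a positive commutator,
in the spirit of Mourre \cite{Mourre}. The average over shells is a form of
spectral averaging \cite{Simon}. As in the derivations cited above, the KB
equations are our starting point. The self-energy may be any functional of the
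Green functions, provided it satisfies conditions (A)--(C) below on the solution
considered. We do not verify these conditions for a particular liquid.

\section{Spectral function and kinetic equation at arbitrary width}

Without spin and to first order in the gradients, the KB equation is
\begin{equation}\label{KB1}
\{M,g^<\}+\{\re g,\sigma^<\}=\sigma^<g^>-\sigma^>g^<,
\end{equation}
where $M=\omega-e$, $e$ includes the real part of the self-energy, and
\begin{equation}\label{PB}
\{A,B\}=\partial_\omega A\,\partial_TB-\partial_TA\,\partial_\omega B
-\nabla_{\vec p}A\cdot\nabla_{\vec R}B+\nabla_{\vec R}A\cdot\nabla_{\vec p}B .
\end{equation}
The spectral function used in \cite{AKS,KS} is
$2\pi Z\delta(\omega-E)+Z^2P\,\Gamma/(\omega-E)^2$. We start instead from the
identity
\begin{equation}\label{cauchy}
a=\frac{\Gamma}{M^2+\Gamma^2/4}
=\int d\lambda\,w(\lambda)\,2\pi\delta(M-\lambda\Gamma),\qquad
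w(\lambda)=\frac{1}{2\pi(\lambda^2+\frac14)},
\end{equation}
which displays a broad level as a superposition of sharp shells. For $g^<=af$
and $\sigma^<=\Gamma f$, the left side of Eq.~(\ref{KB1}) equals
$\frac12a^2\Gamma^2\{M/\Gamma,f\}$ \cite{BM,Leu1}. Without collisions, $f$ is
therefore carried along each shell. This calculation does not extend to matrices
or to higher gradients, so we turn to the two-time equations.

Let $\cH$ be the one-particle Hilbert space, spin included, with product $(x,y)$
and norm $|x|$. Two-time quantities are operators in $L^2(\mathbb R;\cH)$, whose
product and norm are $\la\cdot,\cdot\ra$ and $\|\cdot\|$. We put $\hbar=1$ and
$\omega=i\partial_t$, and square brackets denote commutators. Let $h(t)$ be the
Hartree--Fock Hamiltonian, with all external fields, and let
$\Gamma=\sigma^<+\sigma^>$. The Hermitian part $\Sigma$ of the correlation
self-energy has the kernel $-\frac i2\operatorname{sgn}(t-t')\Gamma(t,t')$ for
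$t\ne t'$, and $M=\omega-h-\Sigma$. With the initial time in the remote past, the
KB equations are
\begin{equation}\label{KB2}
g^R=(M+\tfrac i2\Gamma)^{-1}=(g^A)^\dagger,\qquad
g^{\lessgtr}=g^R\sigma^{\lessgtr}g^A .
\end{equation}
The spectral function is $a=i(g^R-g^A)=g^R\Gamma g^A=g^A\Gamma g^R$. Writing
$\re g=(g^R+g^A)/2$, we have
\begin{equation}\label{C}
Mg^<-\sigma^<\re g=\tfrac i2C,\qquad
C=\sigma^<g^>-\sigma^>g^<=\sigma^<a-\Gamma g^< .
\end{equation}
The collisionless case is $C=0$. Eqs.~(43) and (44) of \cite{KS} are the
first-order gradient expansions of this condition and its adjoint. We do not
assume $C=0$ unless we say so. Our assumptions are the following.

\medskip
(A) $h(t)$ generates a unitary propagator, and $\sigma^{\lessgtr}\ge0$. Each of
$\sigma^{\lessgtr}$ and $\Gamma$ is the sum of a bounded instantaneous term and a
memory kernel of norm at most $v(t-t')$, where $\int(1+\tau^2)v(\tau)d\tau<\infty$.
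Both terms are strongly continuous in $t$ at fixed $t-t'$.

(B) $g^R$ is bounded, that is, all excitations are damped. This is automatic if
$\Gamma\ge\mathrm{const}>0$.

(C) The real number $\lambda$ is such that, for some $c>0$,
\begin{equation}\label{J}
J=i[t,M-\lambda\Gamma]\ge c .
\end{equation}

\medskip
The Wigner transform of $J$ is $\partial_\omega(M-\lambda\Gamma)$. At $\lambda=0$
this is the slope of $\omega-e$, which Eq.~(19) of \cite{KS} takes to be the
constant $Z^{-1}$. For general $\lambda$ its positivity appears as a consistency
condition in \cite{Leu2}. Since $J$ is bounded and affine in $\lambda$, the values
allowed by (C) form an open interval $\Lambda$. The memory kernel of
$\Sigma+\lambda\Gamma$ is bounded by $v_\lambda=(\lambda^2+\frac14)^{1/2}v$, so a
sufficient condition for (C) is
\begin{equation}\label{m}
m(\lambda^2+\tfrac14)^{1/2}<1,\qquad m=\int|\tau|v(\tau)\,d\tau .
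\end{equation}
Condition (C) restricts the frequency dependence of the self-energy, not its size.

We pass to the interaction picture with respect to $h$. This removes $h$ and
preserves (A)--(C), and all time derivatives in this section are understood in
this picture. Fix $\lambda\in\Lambda$, omit it as an index where possible, and
write $L=M-\lambda\Gamma=\omega-V$. Choose $\ell>0$ with
$\ell\ge2c^{-1}\int\tau^2v_\lambda\,d\tau$, and put
\begin{equation}
\rho_s(t)=\frac{\ell}{\pi(\ell^2+(t-s)^2)},\qquad
\|u\|_s^2=\int\rho_s|u|^2dt .
\end{equation}
These norms define one space $\cK_-$, which contains all bounded functions. Its
dual $\cK_+$ has the norm $\|f\|_+=\|(1+t^2)^{1/2}f\|$. The sign $\lesssim$ hides
constants that are independent of $s$ and locally uniform in $\lambda$.

By (A), the operators $V$, $\Gamma$ and $\sigma^{\lessgtr}$ are bounded in
$\cK_\pm$. So are $g^R$ and $g^A$. Indeed, the commutator of $M\pm\frac i2\Gamma$
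with a function of $t$ is bounded in terms of the Lipschitz constant of that
function, and by (B) the same holds for $g^{R,A}$. We apply this to
$\min\{(1+t^2)^{1/2},k\}$, let $k\to\infty$, and use duality.

Consider the shell equation
\begin{equation}\label{shell}
L\psi=0,\qquad\psi\in\cK_- .
\end{equation}
A solution has $\psi'=-iV\psi\in\cK_-$. It therefore grows at most linearly, is
continuously differentiable, and obeys $|\psi(s)|\lesssim\|\psi\|_s$. Although the
equation involves both the past and the future, we claim that it has exactly one
solution with a prescribed value $\psi(s)=x$, and that
\begin{equation}\label{equiv}
|\psi(s)|\lesssim\|\psi\|_s\lesssim|\psi(s)| .
\end{equation}
Take $s=0$. Since $Lt-tL=iJ$, every smooth $u$ of compact support satisfies
\begin{equation}\label{diss}
\im\la u,Ltu\ra=-\im\la u,tLu\ra=\tfrac12\la u,Ju\ra\ge\tfrac c2\|u\|^2 .
\end{equation}
Hence $\|tLu\|\ge\frac c2\|u\|$. By the Riesz theorem, the adjoint equation
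$Lt\chi=r$ has a distributional solution with $\|\chi\|\le2\|r\|/c$ for every
$r\in L^2$. Let $\beta$ be a smooth function equal to $1$ on $[-1,1]$ and to $0$
outside $[-2,2]$, and take $r=-L(\beta x)$. Then $\psi=\beta x+t\chi$ solves
Eq.~(\ref{shell}), and $\|\psi\|_0\lesssim|x|$. As $\psi$ is continuous and $\chi$
is square integrable near $t=0$, we have $\psi(0)=x$.

For uniqueness, let $\psi$ be a solution with $\psi(0)=0$. Then $\chi=\psi/t$ is
continuous and belongs to $L^2$. Put $\beta_k(t)=\beta(t/k)$. The estimate of
$\im\la u,Ltu\ra$ in (\ref{diss}) applies to $u=\beta_k\chi$, because integration
by parts leaves no term at $t=0$, where $t|\chi|^2$ vanishes. Thus
\[
\tfrac c2\|\beta_k\chi\|\le\|[L,\beta_k]\psi\|
\le\|t\beta_k'\chi\|+\|[V,\beta_k]t\chi\| .
\]
The first term on the right tends to zero as $k\to\infty$. The kernel of
$[V,\beta_k]t$ tends to zero pointwise. It is bounded by a constant times
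$|t-t'|v_\lambda(t-t')$, since $|\beta_k(t')-\beta_k(t)||t'|\lesssim|t-t'|$, as one
sees by treating $|t'|\le4k$ and $|t'|>4k$ separately. By dominated convergence
the second term also tends to zero. Hence $\chi=0$, and the claim is proved.

The norm $|\psi(t)|$ is not conserved. For functions that belong to $\cK_-$
together with their derivatives, we define
\begin{multline}\label{Q}
Q_t(\phi,\psi)=(\phi(t),\psi(t))\\
+i\iint\bigl(\phi(t_1),V(t_1,t_2)\psi(t_2)\bigr)
\bigl(\theta(t_2-t)-\theta(t_1-t)\bigr)dt_1dt_2 .
\end{multline}
The integral converges by the second moment in (A), and the instantaneous part of
$V$ does not contribute. Differentiation gives
\begin{equation}\label{dQ}
\partial_tQ_t(\phi,\psi)=-i(\phi(t),(L\psi)(t))+i((L\phi)(t),\psi(t)).
\end{equation}
On solutions of Eq.~(\ref{shell}), $Q_t$ is therefore a constant $Q$.

To prove that $Q$ is positive, we average $Q_t$ with the weight $\rho_s$. Put
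$t_j-s=\ell\tan\alpha_j$, $\delta=\alpha_2-\alpha_1$ and $\rho_j=\rho_s(t_j)$. Then
\[
\int_{t_1}^{t_2}\rho_s\,dt=\frac\delta\pi,\qquad
(t_2-t_1)\sqrt{\rho_1\rho_2}=\frac{\sin\delta}{\pi}.
\]
With $\xi=|t_2-t_1|/2\ell$ we have $|\delta|\le2\arctan\xi$, and so
$1\le\delta/\sin\delta\le(\xi^{-1}+\xi)\arctan\xi\le1+2\xi$. It follows that
\begin{equation}\label{rho}
\Bigl|\int_{t_1}^{t_2}\rho_s\,dt-(t_2-t_1)\sqrt{\rho_1\rho_2}\Bigr|
\le\frac{(t_2-t_1)^2}{\ell}\sqrt{\rho_1\rho_2}.
\end{equation}
The kernel of $J-1$ is $i(t_2-t_1)V(t_1,t_2)$. By our choice of $\ell$,
\begin{equation}\label{avg}
\Bigl|\int\rho_sQ_t(\phi,\psi)\,dt-\la\sqrt{\rho_s}\phi,J\sqrt{\rho_s}\psi\ra\Bigr|
\le\frac c2\|\phi\|_s\|\psi\|_s .
\end{equation}
For a solution this gives
$\frac c2\|\psi\|_s^2\le Q(\psi,\psi)\lesssim\|\psi\|_s^2$ for every $s$.

In view of (\ref{equiv}), the solutions are bounded functions, and they form a
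Hilbert space $\cN$ with the product $Q$. The map $\Psi(t):\cN\to\cH$ that sends
$\psi$ to $\psi(t)$ is bounded and has a bounded inverse, uniformly in $t$. Its
polar decomposition defines the renormalizing factor $Z$ and the quasiparticle
energy $E$:
\begin{equation}\label{ZE}
Z=\Psi\Psi^\dagger,\qquad Y=Z^{1/2},\qquad W=Y^{-1}\Psi,\qquad
E-h=iW'W^\dagger .
\end{equation}
The operators $\Psi$ and $\Psi^\dagger$ have bounded strong derivatives, because
$\Psi'=-iV\Psi$. Since $Z\ge\mathrm{const}>0$, the same is true of $Y$ and $W$. As
$W$ is unitary, $E-h$ is bounded and Hermitian. In the original picture, the
bounded solutions of Eq.~(\ref{shell}) are thus exactly
\begin{equation}\label{schr}
\psi(t)=Y(t)\varphi(t),\qquad i\partial_t\varphi=E(t)\varphi,\qquad
Q(\psi,\psi)=|\varphi|^2 .
\end{equation}
These relations determine $Y>0$ and $E$ uniquely, by the uniqueness of the polar
decomposition. The propagator of $E$ is $W(t,t')=W(t)W(t')^\dagger$. We call
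\begin{equation}\label{alam}
a_\lambda(t,t')=\Psi(t)\Psi(t')^\dagger=Y(t)W(t,t')Y(t')
\end{equation}
the spectral function of the shell.

We now introduce the distribution. Put $N=(\lambda^2+\frac14)g^<\Gamma$. For
$\psi\in\cN$ we have $(M\pm\frac i2\Gamma)\psi=(\lambda\pm\frac i2)\Gamma\psi$, and
therefore
\[
g^{R}\Gamma\psi=\frac{\psi}{\lambda+\frac i2},\qquad
g^{A}\Gamma\psi=\frac{\psi}{\lambda-\frac i2},\qquad
a\Gamma\psi=\frac{\psi}{\lambda^2+\frac14}.
\]
Hence $N\psi=(\lambda+\frac i2)g^R\sigma^<\psi$. Applying
$L=(g^R)^{-1}-(\lambda+\frac i2)\Gamma$, we find
\begin{equation}\label{LN}
LN\psi=(\lambda+\tfrac i2)(\sigma^<\psi-\Gamma N\psi)
=(\lambda+\tfrac i2)(\lambda^2+\tfrac14)\,C\Gamma\psi .
\end{equation}
The term $\sigma^<\re g$, which produces the second Poisson bracket, has
disappeared, and only the collision operator remains. Define a Hermitian operator
$\nu(t)$ in $\cN$, and the distribution $n(t)$ in $\cH$, by
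\begin{equation}\label{n}
Q(\phi,\nu(t)\psi)=\tfrac12\bigl(Q_t(\phi,N\psi)+Q_t(N\phi,\psi)\bigr),\qquad
n=W\nu W^\dagger .
\end{equation}
Write $\Herm B=(B+B^\dagger)/2$. By Eqs.~(\ref{dQ}) and (\ref{LN}),
\[
\nu'=(\lambda^2+\tfrac14)\Herm\bigl((\tfrac12-i\lambda)\Psi(t)^\dagger
(C\Gamma\Psi)(t)\bigr).
\]
It remains to use $W\Psi^\dagger=Y$ and
$\Psi(t')W(t)^\dagger=a_\lambda(t',t)Y(t)^{-1}$.

\emph{Thus, under conditions {\rm(A)--(C)}, every solution of the KB equations
obeys the exact kinetic equation}
\begin{equation}\label{kin}
\partial_tn_\lambda+i[E_\lambda(t),n_\lambda]=I_\lambda(t),
\end{equation}
\emph{with the Hermitian energy {\rm(\ref{ZE})} and the collision integral}
\begin{equation}\label{I}
I_\lambda(t)=(\lambda^2+\tfrac14)\Herm\Bigl((\tfrac12-i\lambda)\,
Y(t)\,(C\Gamma a_\lambda)(t,t)\,Y(t)^{-1}\Bigr).
\end{equation}
\emph{In the collisionless case $I_\lambda=0$, for any value of $\Gamma$.}
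In general, $n_\lambda$ deviates in norm from the collisionless evolution by at
most the time integral of the norm of $I_\lambda$.

Next we prove the operator form of Eq.~(\ref{cauchy}) and the Pauli bounds. Put
$\Theta=\Gamma^{1/2}g^A$ and $X=\Gamma^{1/2}g^R\Gamma^{1/2}$. Since
$0\le\sigma^<\le\Gamma$, we can write $\sigma^<=\Gamma^{1/2}F\Gamma^{1/2}$, where
$0\le F\le1$ and $F=0$ on $\ker\Gamma$. Then
\begin{equation}\label{alg}
a=\Theta^\dagger\Theta,\quad g^<=\Theta^\dagger F\Theta,\quad
C=\Gamma^{1/2}[F,X]\Theta,\quad \Theta\Gamma\Theta^\dagger=X^\dagger X .
\end{equation}
The range of $\Theta$ is dense in $(\ker\Gamma)^\perp$, so $C=0$ if and only if $F$
commutes with $X$. Moreover, $X-X^\dagger=-iXX^\dagger=-iX^\dagger X$. Hence $X$ is
normal, and $X=\int(\mu+\frac i2)^{-1}P(d\mu)$ with a spectral measure $P$ on
$\mathbb R\cup\{\infty\}$.

For $z=\lambda-i\eta$ with $\eta>0$, the operator $1-(z+\frac i2)X$ is invertible.
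Therefore $\mathcal G=(L+i\eta\Gamma)^{-1}$ exists, and
$\mathcal G\Gamma^{1/2}=\Theta^\dagger(1-(z+\frac i2)X)^{-1}$. This gives
\begin{equation}\label{poisson}
a_{\lambda,\eta}\equiv i(\mathcal G-\mathcal G^\dagger)
=2\eta\,\mathcal G\Gamma\mathcal G^\dagger
=\int\frac{2\eta(\mu^2+\frac14)}{(\mu-\lambda)^2+\eta^2}\,
\Theta^\dagger P(d\mu)\Theta .
\end{equation}
We show that $a_{\lambda,\eta}f\to a_\lambda f$ weakly in $\cK_-$ as $\eta\to0$,
for every $f\in\cK_+$.

Let $u=\mathcal Gf$ and $\kappa_s(t)=\int_t^\infty\rho_s$. Since $u$ and $u'$ lie in
$L^2$, the form $Q_t(u,u)$ vanishes as $t\to-\infty$. Eq.~(\ref{dQ}) then gives
\[
\int\rho_sQ_t(u,u)\,dt=2\im\la\kappa_su,f\ra-2\eta\re\la\kappa_su,\Gamma u\ra .
\]
The difference between $\re\la\kappa_su,\Gamma u\ra$ and the nonnegative number
$\la\sqrt{\kappa_s}u,\Gamma\sqrt{\kappa_s}u\ra$ is a quadratic form in $u$ with the
kernel $\frac12(\sqrt{\kappa_s(t_1)}-\sqrt{\kappa_s(t_2)})^2\Gamma(t_1,t_2)$. The
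square here does not exceed $|\int_{t_1}^{t_2}\rho_s|$, so by (\ref{rho}) the
difference is $O(\|u\|_s^2)$. For small $\eta$, the estimate (\ref{avg}) now yields
$\|u\|_s^2\lesssim\int\kappa_s|u||f|\,dt$. Using this first at $s=0$ and then at any
$s$, we obtain, uniformly in $\eta$,
\begin{equation}\label{lap}
\|u\|_0\lesssim\|f\|_+,\qquad\|u\|_s^2\lesssim\|f\|_+\|\kappa_sf\|_+ .
\end{equation}

Any weak limit point $u^R$ of $\mathcal Gf$ therefore solves $Lu^R=f$, and
$\|u^R\|_s\to0$ as $s\to-\infty$. In the same way, any limit point $u^A$ of
$\mathcal G^\dagger f$ solves $Lu^A=f$, and $\|u^A\|_s\to0$ as $s\to+\infty$. For
$\phi\in\cN$, Eq.~(\ref{dQ}) gives
\begin{equation}\label{RA}
Q_t(\phi,u^R)=-i\int_{-\infty}^t(\phi,f)\,dt',\qquad
Q_t(\phi,u^A)=i\int_t^\infty(\phi,f)\,dt' .
\end{equation}
The constants of integration vanish by (\ref{avg}) with $s\to\mp\infty$. So
$\psi=i(u^R-u^A)$ belongs to $\cN$ and satisfies $Q(\phi,\psi)=\la\phi,f\ra$. This
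means that $\psi=a_\lambda f$, whichever limit points were taken, and the
convergence follows.

Eq.~(\ref{poisson}) is a Poisson integral, and the bound (\ref{lap}) is locally
uniform in $\lambda$. Hence $\Theta^\dagger P(d\lambda)\Theta=wa_\lambda\,d\lambda$
on $\Lambda$, as forms on $\cK_+$. By (\ref{alg}) we have
$g^<\Gamma\Theta^\dagger=\Theta^\dagger FX^\dagger X$, and so also
$\Theta^\dagger FP(d\lambda)\Theta=wNa_\lambda\,d\lambda$ on $\Lambda$.

Now let $C=0$. By Eq.~(\ref{LN}), $N$ maps $\cN$ into itself, so that
$N\Psi=\Psi\tilde\nu$ with a constant operator $\tilde\nu$. The operator
\[
Na_{\lambda,\eta}=(\lambda^2+\tfrac14)\int\frac{2\eta}{(\mu-\lambda)^2+\eta^2}\,
\Theta^\dagger FP(d\mu)\Theta
\]
is nonnegative, because $F$ commutes with $P$. Its limit is
$\Psi\tilde\nu\Psi^\dagger$. Therefore $\tilde\nu\ge0$, and in particular
$\tilde\nu=\nu$. Replacing $g^<$ by $g^>$ gives $1-\nu\ge0$.

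\emph{Thus the spectral function has the exact representation}
\begin{equation}\label{arep}
a(t,t')=\int_\Lambda d\lambda\,w(\lambda)\,
Y_\lambda(t)W_\lambda(t,t')Y_\lambda(t')+a_r(t,t'),\qquad a_r\ge0 .
\end{equation}
\emph{In the collisionless case $0\le n_\lambda(t)\le1$ for every
$\lambda\in\Lambda$, and}
\begin{equation}\label{grep}
g^<(t,t')=\int_\Lambda d\lambda\,w(\lambda)\,
Y_\lambda(t)n_\lambda(t)W_\lambda(t,t')Y_\lambda(t')+g^<_r(t,t'),
\end{equation}
\emph{where $0\le g_r^<\le a_r$.}

The remainders $a_r=\Theta^\dagger P(\Lambda^c)\Theta$ and
$g^<_r=\Theta^\dagger FP(\Lambda^c)\Theta$ come from the shells that violate (C),
and we claim no kinetic equation for them. Their weight is small when $m$ is small.
Put $m_\lambda=m(\lambda^2+\frac14)^{1/2}$. Eq.~(\ref{Q}) shows that $Q(\psi,\psi)$
differs from $|\psi(t)|^2$ by at most $m_\lambda\sup|\psi|^2$. For
$m_\lambda\le\frac12$ this implies $\sup|\psi|^2\le2Q(\psi,\psi)$, and hence
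$Z_\lambda\ge1-2m_\lambda$. The sum rule $a(t,t)=1$ then gives
\begin{equation}
0\le a_r(t,t)\le\int d\lambda\,w(\lambda)\min\{1,2m_\lambda\}=O(m\ln m^{-1}),
\qquad m\to0,
\end{equation}
whatever the size of $\Gamma$.

The shells are coupled through the self-energy, which depends on the whole of
$g^<$, so a single shell does not form a closed self-consistent system. In
equilibrium $\sigma^<=f_0(\omega)\Gamma$, with $f_0$ the Fermi function. Then $C=0$
and $N\psi=f_0(\omega)\psi$, so that $n_\lambda=f_0(E_\lambda)$ exactly, at any
temperature at which (A)--(C) hold.

Condition (C) cannot be dropped. Take $\cH=\mathbb C$, $h=0$ and
$\Gamma(t,t')=\gamma^2e^{-b|t-t'|}$. Then (A) and (B) hold for
$\sigma^{\lessgtr}=\Gamma/2$, and
\[
M(\omega)=\omega\,\frac{\omega^2+b^2-\gamma^2}{\omega^2+b^2},\qquad
\min_\omega\partial_\omega M=1-\frac{\gamma^2}{b^2}=1-\frac m2 .
\]
At $\lambda=0$, both (C) and (\ref{m}) hold precisely for $\gamma<b$. For $\gamma=b$
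the form $Q$ vanishes on the bounded solutions. For $\gamma>b$ there are three
independent bounded solutions. In neither case is a representation (\ref{schr})
possible.

\section{Kinetic equations in a magnetic field at arbitrary spin splitting}

In a magnetic field, $h$ contains the vector potential and the Pauli term, while
$\Sigma$ and $\Gamma$ are matrices in spin space. Section 2 assumed nothing about
their commutators or about the spacing of the levels. Eq.~(\ref{kin}) therefore
holds for any ratio of $\Gamma$ to the spin splitting, and also in quantizing
fields. It remains to show that for slowly varying disturbances it becomes the
equation of the phenomenological theory.

Let $\vec R=\eps\vec r$ and $T=\eps t$, and represent operators by their Weyl
symbols (Wigner transforms), which are $\mathsf n\times\mathsf n$ matrices. We
assume that the symbols of $h$ and of the instantaneous part of $\Gamma$ are
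bounded together with all their derivatives in $\vec p,\vec R,T$. The dispersion
law is thus that of a band, or is cut off far from the Fermi surface. We assume
that the symbol of the memory kernel and all its derivatives in these variables
are $O(e^{-b|t-t'|})$. The symbol of $L$,
\begin{equation}
L(\omega)=\omega-e(\vec p\,\omega;\vec RT)-\lambda\Gamma(\vec p\,\omega;\vec RT),
\qquad e=h+\Sigma,
\end{equation}
is then holomorphic for $|\im\omega|<b$. Finally, we assume that
$\partial_\omega L\ge c>0$ for real $\omega$.

We use the following facts of the Weyl calculus \cite{DS,Zw}. A symbol with bounded
derivatives defines an operator that is bounded uniformly in $\eps$. The operator
product corresponds to $A\star B=AB+\frac{i\eps}2\{A,B\}+\dots$, with remainders
estimated by the derivatives of $A$ and $B$. For small $\eps$, a uniformly positive
symbol defines a positive operator, and an elliptic symbol defines an invertible
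one. The inverse has a symbol whose asymptotic series is found by solving
$A\star B=1$ order by order. In particular, (C) holds for small $\eps$.

For real $\omega$ and small $y$, the anti-Hermitian part of $L(\omega+iy)$ is
$iy\partial_\omega L+O(y^3)$. Fix a small $y>0$. The matrix $G_0=L^{-1}$ then exists
for $0<|\im\omega|\le y$. The operators $L_\pm=e^{\mp yt}Le^{\pm yt}$ have the
elliptic symbols $L(\omega\pm iy)$. We denote the symbols of their inverses by
$G(\omega\pm iy)$, so that
\begin{equation}\label{G}
G\sim G_0+\eps G_1+\eps^2G_2+\dots,\qquad G_1=-\tfrac i2G_0\{L,G_0\}.
\end{equation}
The derivatives of $L$ are bounded, and those of $G_0$ are $O(\omega^{-2})$. For a
partial sum $\tilde G$ of the series we have
$G-\tilde G=G\star(1-L\star\tilde G)$. Hence the terms $G_k$ with $k\ge1$, and all
the remainders, are $O(\omega^{-3})$ at large $\omega$.

For $f$ of compact support, the functions $u^{R,A}=e^{\pm yt}L_\pm^{-1}e^{\mp yt}f$
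solve $Lu=f$ and are $O(e^{\pm yt})$. They therefore obey Eq.~(\ref{RA}). Their
difference solves the homogeneous equation, and we check that it lies in $\cK_-$.
Replace $\rho_s$ by $\frac y2\cosh^{-2}y(t-s)$, for which
\[
\int_{t_1}^{t_2}\rho_s\,dt=\frac{\sinh y(t_2-t_1)}{y}\sqrt{\rho_1\rho_2}.
\]
The estimate (\ref{avg}) then holds with a coefficient $O(y^2)$ on the right. The
conserved value of $Q$ thus bounds the local norms of $u^R-u^A$ uniformly in $s$, as
required. As before, it follows that $i(u^R-u^A)=a_\lambda f$.

Consequently, the operators $a_\lambda(t,t)$ and
$\frac i2(\partial_t-\partial_{t'})a_\lambda(t,t')|_{t'=t}$ have the symbols $\mu_0$
and $\mu_1$, where
\begin{equation}\label{mu}
\mu_j=\oint\frac{d\omega}{2\pi i}\,\omega^jG(\omega)\sim\sum_k\eps^k\mu_j^{(k)},
\qquad\mu_j^{(k)}=\oint\frac{d\omega}{2\pi i}\,\omega^jG_k(\omega).
\end{equation}
The contour consists of the lines $\im\omega=\mp y$, taken in the positive sense. For
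each $G_k$ it can be closed around the real zeros of $\det L$, and the integrals of
the remainders converge absolutely. On the other hand, Eqs.~(\ref{schr}) and
(\ref{alam}) give
\begin{equation}\label{YEY}
Y\star Y=\mu_0,\qquad
Y\star E\star Y=\mu_1-\tfrac{i\eps}2(\partial_TY\star Y-Y\star\partial_TY).
\end{equation}
The matrix $\mu_0^{(0)}$ is the renormalizing factor of the stationary problem in
$\cH=\mathbb C^{\mathsf n}$ with frozen $\vec p,\vec R,T$. By Section 2 it is
uniformly positive. Cauchy's formula for the square root then shows that $Y$ and
$Y^{-1}$ have asymptotic expansions, and by Eq.~(\ref{YEY}) so has $E$.

\emph{Thus, for every $k$, the exact energy $E_\lambda(t)$ differs in norm by
$O(\eps^{k+1})$ from the operator with the symbol
$E^{(0)}+\eps E^{(1)}+\dots+\eps^kE^{(k)}$ determined by
Eqs.~{\rm(\ref{G})--(\ref{YEY})}. The estimate depends only on $c$, $b$ and the
bounds on the symbols. It is uniform in time and in the splitting, level crossings
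included.}

The leading term is found from the residues. Each eigenvalue of $L(\omega)$ increases
strictly from $-\infty$ to $+\infty$, so $\det L$ has $\mathsf n$ real zeros
$\omega_l$, counted with multiplicity. Let $L(\omega_l)x_l=0$, and let the vectors
belonging to one zero be orthonormal with respect to $\partial_\omega L(\omega_l)$.
Then
\begin{equation}\label{E0}
Y_0=\Bigl(\sum_lx_lx_l^\dagger\Bigr)^{1/2},\qquad
E^{(0)}=Y_0^{-1}\Bigl(\sum_l\omega_lx_lx_l^\dagger\Bigr)Y_0^{-1}.
\end{equation}
The vectors $Y_0^{-1}x_l$ form an orthonormal basis, so the eigenvalues of $E^{(0)}$
are the roots $\omega_l$. The next order of Eq.~(\ref{YEY}) reads
\begin{align}
Y_0Y_1+Y_1Y_0&=\mu_0^{(1)}-\tfrac i2\{Y_0,Y_0\},\label{Y1}\\
Y_0E^{(1)}Y_0&=\mu_1^{(1)}-Y_1E^{(0)}Y_0-Y_0E^{(0)}Y_1\nonumber\\
&\quad-\tfrac i2\bigl(\{Y_0,E^{(0)}\}Y_0+\{Y_0E^{(0)},Y_0\}
+[\partial_TY_0,Y_0]\bigr).\label{E1}
\end{align}
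Solving these equations requires no division by a difference of levels. For scalar
symbols $G_1$, $Y_1$ and $E^{(1)}$ vanish.

Suppose now that the disturbance is slow, in the sense that $n_\lambda$ has a symbol
with bounded derivatives in $\vec p$ and $\vec R$. With
$E=E^{(0)}+\eps E^{(1)}$, Eq.~(\ref{kin}) becomes
\begin{equation}\label{LS}
\partial_Tn-\tfrac12\bigl(\{E,n\}-\{n,E\}\bigr)+\frac i\eps(En-nE)
=\frac{I}{\eps}+O(\eps).
\end{equation}
For spin $\frac12$ we write $n=\bar n+2\vec n\cdot\vec S$ and
$E=\bar E+2\vec E\cdot\vec S$, where $\vec S$ are the spin matrices. In the
collisionless case we obtain, up to $O(\eps)$,
\begin{gather}
\partial_T\bar n-\{\bar E,\bar n\}-\sum_j\{E_j,n_j\}=0,\label{LS1}\\
\partial_T\vec n-\{\bar E,\vec n\}-\{\vec E,\bar n\}
-\frac2\eps\,\vec E\times\vec n=0.\label{LS2}
\end{gather}
These are the Landau--Silin equations in terms of the canonical momentum. The Lorentz
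force appears on passing to the kinetic momentum.

To compare with \cite{KS}, take $\lambda=0$, and suppose that $e$ is diagonal along an
axis that does not depend on $\omega$. The eigenvalues of $E^{(0)}$ are then the
solutions of $E_{\uparrow,\downarrow}=e_{\uparrow,\downarrow}(E_{\uparrow,\downarrow})$,
and those of $Y_0^2$ are the usual factors $Z_{\uparrow,\downarrow}$. In
Eq.~(\ref{grep}) the transverse components of $n$ acquire the factor
$\sqrt{Z_\uparrow Z_\downarrow}$. The difference between the renormalizing factors,
which limits the accuracy in \cite{KS} even at $\Gamma=0$, is accounted for by $Y$ and
$E^{(1)}$. The term $E^{(1)}$ vanishes with the splitting, and at finite splitting it
must be kept in the precession term.

For scalar symbols and $g^<=af$, the leading symbol of $N$ is
$(\lambda^2+\frac14)a\Gamma f$, which equals $f$ on the shell. To leading order,
$n_{\lambda=0}$ is therefore the distribution $f|_{\omega=E}$ of \cite{KB,KS}. To the
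same order, Eq.~(\ref{I}) gives $I_{0}=\frac12Z(\sigma^<(1-n)-\sigma^>n)$. The factor
$\frac12$ reproduces the doubled lifetime at the centre of a line found in
\cite{Leu2}.

Thus, under the stated conditions, the Landau--Silin equations (\ref{LS1}) and
(\ref{LS2}) hold on every shell $\lambda\in\Lambda$ to all orders in the width and in
the spin splitting, whichever of the two is larger. Their only corrections are the
collision integral (\ref{I}) and the higher gradient terms, and both are contained in
the exact equation (\ref{kin}).

\end{document}
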